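# IRRATIONALITY OF EULER'S CONSTANTS OF NUMBER FIELDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every number field $K$ has an Euler constant $\gamma_K$, and $\gamma_{\mathbf Q}$ is the classical constant $\gamma$. By combining the averaged Colmez formula with a recent theorem on algebraic independence of CM periods, we prove the following.
1. Among $\gamma$ and the Euler constants of all imaginary quadratic fields, at most two are rational.
2. For all but finitely many CM fields $K$, of all degrees together, $\gamma_K-\gamma_{K^+}$ is irrational.
3. For each totally real field, all but finitely many of its CM quadratic extensions have an irrational Euler constant.

More precisely, modulo the relations coming from identities between zeta functions, the rational linear relations among $1$, $\gamma$ and the numbers $\gamma_K-\gamma_{K^+}$ form a space of dimension at most two. A byproduct is that the quadratic $L$-function of a CM field has nonzero derivative at $s=1$, with finitely many exceptions. The irrationality of $\gamma$ itself remains open.

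## 1. INTRODUCTION

In 2002, J. Sondow [16] adapted Beukers' integrals for $\zeta(2)$ and $\zeta(3)$ to Euler's constant $\gamma$, regarded as a substitute for the divergent value $\zeta(1)$. He obtained criteria for its irrationality, but none of them has been verified. The known irrationality theorems instead place $\gamma$ in a family with few rational members:

- At least one of $\gamma$ and the Euler–Gompertz constant is transcendental (T. Rivoal [14]).
- At most one Euler–Lehmer constant is algebraic (M. R. Murty and N. Saradha [12]).
- The numbers $1,\Gamma'(1),\Gamma''(1),\ldots$ satisfy at most one linear relation over $\overline{\mathbf Q}$ (A. Fradin and A. Bendahi [6]).

In the present paper we keep the point $s=1$ and vary the zeta function. The *Euler constant*, or Euler–Kronecker constant (Y. Ihara [9]), of a number field $K$ is

$$\gamma_K:=\lim_{s\to1}\left(\frac{\zeta_K'(s)}{\zeta_K(s)}+\frac1{s-1}\right),\tag{1}$$

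so that $\gamma_{\mathbf Q}=\gamma$. To our knowledge, it has not been shown before that some number field has an irrational Euler constant.

Recall that a *CM field* $K$ is a totally imaginary quadratic extension of a totally real field $K^+$. If $\chi_K$ is the character of this extension, then

$$\gamma_K-\gamma_{K^+}=\frac{L'(1,\chi_K)}{L(1,\chi_K)}.\tag{2}$$

**Irrationality Theorem for $\gamma_K$.**

(*a*) *Let $K$ run over $\mathbf Q$ and the imaginary quadratic fields. Then $\gamma_K$ is rational for at most two fields $K$. In fact, after at most two fields are removed, the remaining $\gamma_K$, the number $1$ and the logarithms of the primes are linearly independent over $\mathbf Q$.*

(*b*) *There are only finitely many CM fields $K$ for which $\gamma_K-\gamma_{K^+}$ is rational.*

(*c*) *If $F$ is totally real, then the number of CM fields $K$ with $K^+=F$ and $\gamma_K$ rational is bounded in terms of $[F:\mathbf Q]$.*

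For example, at least three of the five numbers in Table 1 are irrational.

TABLE 1.

| $K$ | $\gamma_K$ | value |
|---|---|---|
| $\mathbf Q$ | $\gamma$ | 0.5772... |
| $\mathbf Q(\sqrt{-3})$ | $2\gamma+\log 2\pi-3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}$ | 0.9454... |
| $\mathbf Q(\sqrt{-1})$ | $2\gamma+\log 2\pi-2\log\frac{\Gamma(1/4)}{\Gamma(3/4)}$ | 0.8228... |
| $\mathbf Q(\sqrt{-7})$ | $2\gamma+\log 2\pi-\log\frac{\Gamma(1/7)\Gamma(2/7)\Gamma(4/7)}{\Gamma(3/7)\Gamma(5/7)\Gamma(6/7)}$ | 0.5928... |
| $\mathbf Q(\sqrt{-2})$ | $2\gamma+\log 2\pi-\log\frac{\Gamma(1/8)\Gamma(3/8)}{\Gamma(5/8)\Gamma(7/8)}$ | 0.5565... |

The theorem falls short of Sondow's goal. It does not locate the exceptions, and $\gamma$ could be one of them.

The proof expresses the exponential of (2) as a power of $e^\gamma$ times a monomial in $\pi$ and periods of abelian varieties with complex multiplication. Given three independent rational values, we can eliminate both $e^\gamma$ and $e$, and are left with a multiplicative relation among periods. Even for quadratic fields this relation involves at least two non-isogenous elliptic curves, so it is out of reach of Chudnovsky's theorem [4]. It is excluded by the period conjecture for CM abelian varieties, proved in a December 2026 preprint of OpenAI [13].

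We use that theorem and the averaged Colmez formula [2], [19] as cited results, stated as Theorem P and formula (7) below. We introduce no new transcendence method; our contribution is the deduction. The device of eliminating $\gamma$ between two values is used in [12]. For imaginary quadratic fields, the link between $L'(1,\chi_K)$ and the transcendence of Gamma values was studied by S. Gun, M. R. Murty and P. Rath [8] and by M. R. Murty and V. K. Murty [11]. The bookkeeping of periods by functions on the Galois group follows G. Shimura [15] and P. Colmez [5].

We evaluate (2) in §2 and prove the Irrationality Theorem in §3. In §4 we give corollaries, such as this one.

*There are only finitely many CM fields $K$ with $L'(1,\chi_K)=0$. If there is one, then $e^\gamma$ is transcendental.*

In §5 we derive part (*a*) directly from Rohrlich's conjecture on Gamma values, now also a theorem [7], [17]. The Appendix contains a counting identity for CM types and the proof of Lemma 2.

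## 2. EVALUATION OF THE RELATIVE CONSTANT

All number fields are subfields of $\overline{\mathbf Q}\subset\mathbf C$. Let $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$, and let $c\in G$ be complex conjugation. For a number field $K$ and $g\in G$, let $\rho_K(g)$ be the number of embeddings $\tau:K\to\overline{\mathbf Q}$ with $g\tau=\tau$.

Let $K$ be a CM field of degree $2n$, and put

$$\theta_K:=\rho_K-\rho_{K^+}.$$

The embeddings of $K$ fall into $n$ pairs $\{\tau,c\tau\}$, and $G$ permutes these pairs. Suppose that $g$ fixes both members of $a(g)$ pairs and interchanges the two members of $b(g)$ pairs. Then $\rho_K=2a$ and $\rho_{K^+}=a+b$, so

$$\theta_K(g)=a(g)-b(g).\tag{3}$$

In particular $\theta_K(1)=n$, and

$$\theta_K(g)=\theta_K(1)\iff g\text{ acts trivially on the normal closure of }K.\tag{4}$$

Let $X$ be the $\mathbf Q$-vector space of functions on $G$ spanned by the constant $\mathbf 1=\rho_{\mathbf Q}$ and all the $\theta_K$. Since $\zeta_K$ is the Artin $L$-function of $\rho_K$, every linear relation among the $\rho_K$ also holds among the $\gamma_K$. Hence there is a $\mathbf Q$-linear map $E:X\to\mathbf R$ with

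$$E(\mathbf 1)=\gamma,\qquad E(\theta_K)=\gamma_K-\gamma_{K^+}.$$

Next we define the periods. A *CM type* $\Phi$ of $K$ consists of one embedding from each of the $n$ pairs. Let $A$ be an abelian variety over $\overline{\mathbf Q}$ with complex multiplication of type $(K,\Phi)$. For $\tau\in\Phi$, let $\omega_\tau$ be a nonzero regular 1-form on $A$, defined over $\overline{\mathbf Q}$, on which $K$ acts through $\tau$. A *CM period* is a nonzero integral $p$ of such a form over a rational 1-cycle. Its *label* is the function on $G$ given by

$$t(g)=\begin{cases}1&\text{if }g\tau\in\Phi,\\0&\text{otherwise.}\end{cases}$$

More generally, we say that $z\in\mathbf C^\times$ *has label* $t$ if

$$z^N=\alpha\,\pi^{a_0}p_1^{a_1}\cdots p_m^{a_m},\qquad Nt=a_0\mathbf 1+a_1t_1+\cdots+a_mt_m,\tag{5}$$

where $N>0$ and the $a_i$ are integers, $\alpha\in\overline{\mathbf Q}^\times$, and $p_i$ is a CM period with label $t_i$. Labels add under multiplication. If $z>0$ has label $t$ and $r\in\mathbf Q$, then $z^r$ has label $rt$.

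**Theorem 1.** *For every $\theta\in X$ we have*

$$E(\theta)=\theta(1)\gamma-\log\Omega(\theta),\tag{6}$$

*where $\Omega(\theta)$ is a positive number with label $\theta-\theta(1)\mathbf 1$.*

*Proof.* Define $\Omega(\theta)$ by (6). Then $\log\Omega$ is linear and $\Omega(\mathbf 1)=1$, so we may assume that $\theta=\theta_K$, with $K$ of degree $2n$.

Let $D=|d_K/d_{K^+}|$ be the quotient of the discriminants. The function

$$D^{s/2}\left(\pi^{-(s+1)/2}\,\Gamma\Big(\frac{s+1}2\Big)\right)^nL(s,\chi_K)$$

is invariant under $s\mapsto1-s$ and does not vanish at $s=1$. Its logarithmic derivatives at $0$ and $1$ therefore sum to zero. Since $\Gamma'/\Gamma$ equals $-\gamma$ at $1$ and $-\gamma-2\log2$ at $1/2$, this gives

$$\frac{L'(1,\chi_K)}{L(1,\chi_K)}=n\gamma+n\log2\pi-\log D-\frac{L'(0,\chi_K)}{L(0,\chi_K)}.$$

Let $h(\Phi)$ be the stable Faltings height of an abelian variety with complex multiplication by the ring of integers of $K$ and type $\Phi$. We normalize it by the metric $\|\eta\|^2=(2\pi)^{-n}\int|\eta\wedge\bar\eta|$ on regular $n$-forms. The averaged Colmez formula, proved by F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera [2] and by X. Yuan and S. Zhang [19, Theorem 1.1], states that

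$$H_K:=\frac1{2^n}\sum_\Phi h(\Phi)=-\frac12\,\frac{L'(0,\chi_K)}{L(0,\chi_K)}-\frac14\log D.\tag{7}$$

Using (2), we obtain

$$\Omega(\theta_K)=\frac{D}{(2\pi)^n}\exp\frac{L'(0,\chi_K)}{L(0,\chi_K)}=\frac{\sqrt D}{(2\pi)^n}\,e^{-2H_K}.\tag{8}$$

The factor $\sqrt D\,(2\pi)^{-n}$ has label $-n\mathbf 1$, so the theorem follows from the next lemma. ●

**Lemma 2.** *The number $e^{-2H_K}$ has label $\theta_K$.*

We prove this in the Appendix.

## 3. RATIONAL RELATIONS AMONG EULER CONSTANTS

We require the following description of the relations among CM periods.

**Theorem P.** *Let $p_1,\ldots,p_m$ be CM periods with labels $t_1,\ldots,t_m$.*

(*i*) *If $\sum a_it_i=0$ with $a_i\in\mathbf Z$, then $\prod p_i^{a_i}$ is algebraic.*

(*ii*) *If $t_1,\ldots,t_m$ are linearly independent over $\mathbf Q$, then $\pi,p_1,\ldots,p_m$ are algebraically independent.*

Part (*i*) expresses Shimura's period relations [15, §32]. Part (*ii*) is Grothendieck's period conjecture for CM abelian varieties, proved in [13]. For its formulation in terms of labels, see L. Xiang [18, §3]. (The label $\mathbf 1$ of $\pi$ is never in the span of the $t_i$, because $t_i(c)=0$.)

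**Lemma 3.** *Numbers $z_1,\ldots,z_r$ having linearly independent labels are algebraically independent. In particular, a number having a nonzero label is transcendental.*

*Proof.* Let $u_j$ be the label of $z_j$, and write each $z_j$ as in (5). Among the CM periods that occur, choose $p_1,\ldots,p_m$ whose labels $t_1,\ldots,t_m$ form a basis for the span of the labels of all those periods. Using (*i*), and enlarging $N$, we can eliminate the other periods. This leaves

$$z_j^N=\alpha_j\,\pi^{a_{j0}}\prod_{i=1}^mp_i^{a_{ji}},\qquad Nu_j=a_{j0}\mathbf 1+\sum_{i=1}^ma_{ji}t_i.$$

Since the $u_j$ are linearly independent, so are the vectors $(a_{j0},\ldots,a_{jm})$. Thus distinct monomials in the $z_j^N$ are, up to nonzero algebraic factors, distinct Laurent monomials in $\pi,p_1,\ldots,p_m$. By (*ii*) these are linearly independent over $\overline{\mathbf Q}$. Hence the $z_j^N$, and with them the $z_j$, are algebraically independent. ●

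Let $\mathcal L$ be the $\mathbf Q$-vector space of complex numbers whose exponential is algebraic.

**Theorem 4.** *If $\theta\in X$ satisfies $\theta(1)=0$ and $E(\theta)\in\mathcal L$, then $\theta=0$. Consequently, for any $\mathbf Q$-subspace $V\subset\mathbf C$ of finite dimension $v$, the space*

$$X_V:=\{\theta\in X: E(\theta)\in V+\mathcal L\}$$

*has dimension at most $v+1$, and its subspace defined by $\theta(1)=0$ has dimension at most $v$.*

*Proof.* Suppose that $\theta(1)=0$. By Theorem 1, the number $\Omega(\theta)=e^{-E(\theta)}$ has label $\theta$. If $E(\theta)\in\mathcal L$, then this number is algebraic, and Lemma 3 forces $\theta=0$.

It follows that $E$ maps $\{\theta\in X_V:\theta(1)=0\}$ injectively into $(V+\mathcal L)/\mathcal L$. This gives both bounds. ●

The case $V=\mathbf Q$ contains the statement on linear relations in the abstract.

**Lemma 5.** *A finite-dimensional subspace $Y\subset X$ contains $\theta_K$ for only finitely many CM fields $K$.*

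*Proof.* The elements of $X$ are locally constant functions. So there is a number field $M$ such that all elements of $Y$ are constant on $\mathrm{Gal}(\overline{\mathbf Q}/M)$. If $\theta_K\in Y$, then $K\subset M$ by (4). ●

**Theorem 6 (Irrationality Theorem for $\gamma_K$).** *Statements* (*a*), (*b*) *and* (*c*) *of the Introduction hold.*

*Proof.* By Theorem 4, $\dim X_{\mathbf Q}\le2$.

(*a*) For $K$ imaginary quadratic, $\rho_K=\mathbf 1+\chi_K$ lies in $X$ and $E(\rho_K)=\gamma_K$. By linear independence of characters, these $\rho_K$ and $\rho_{\mathbf Q}$ form a basis of a subspace $X'\subset X$.

As $\dim(X'\cap X_{\mathbf Q})\le2$, we can choose at most two coordinates onto which $X'\cap X_{\mathbf Q}$ projects injectively. Remove the corresponding fields. Then no nontrivial rational combination of the remaining $\gamma_K$ lies in $\mathbf Q+\mathcal L$. Finally, $1$ and the numbers $\log p$ are linearly independent over $\mathbf Q$, by unique factorization and the transcendence of $e$.

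(*b*) If $\gamma_K-\gamma_{K^+}$ is rational, then $\theta_K\in X_{\mathbf Q}$. Now apply Lemma 5.

(*c*) Let $n=[F:\mathbf Q]$, and let $S$ be the set of fields in question, which we may assume nonempty. For $K,K'\in S$, the function $\theta_K-\theta_{K'}$ vanishes at $1$, and $E(\theta_K-\theta_{K'})=\gamma_K-\gamma_{K'}$ is rational. By Theorem 4, these differences span a space of dimension at most one.

Hence there are $K_0,K_1\in S$ such that every $\theta_K$ with $K\in S$ is a linear combination of $\theta_{K_0}$ and $\theta_{K_1}$. By (4), every $K\in S$ lies in the normal closure of $K_0K_1$. That field has degree at most $((2n)!)^2$, so the number of its subfields is bounded in terms of $n$. ●

## 4. CONSEQUENCES FOR $\gamma_K$ AND $\gamma$

**Corollary 7.** *For every even $m\ge2$, the Euler constants of the number fields of degree $m$ span an infinite-dimensional space over $\mathbf Q$. In particular, they do not all lie in one number field.*

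*Proof.* Choose a totally real field $F$ of degree $m/2$. It has infinitely many CM quadratic extensions $K$. If the numbers $\gamma_K$ and $\gamma_F$ spanned a finite-dimensional space $V$, then all the $\theta_K$ would lie in $X_V$. This contradicts Theorem 4 and Lemma 5. ●

An Artin character is *totally odd* if $c$ acts as $-1$ in the corresponding representation. Odd primitive Dirichlet characters are examples.

**Corollary 8.** *Let $O$ run over the Galois orbits of irreducible totally odd Artin characters. Then*

$$\sum_{\chi\in O}\frac{L'(1,\chi)}{L(1,\chi)}$$

*is rational for at most two orbits $O$. Also, for the fields $K=\mathbf Q(e^{2\pi i/q})$ with $q$ an odd prime, $\gamma_K-\gamma_{K^+}$ is rational for at most two values of $q$.*

*Proof.* The character $\theta_O=\sum_{\chi\in O}\chi$ is rational-valued. It factors faithfully through a group $\mathrm{Gal}(M/\mathbf Q)$ in which $c$ is central, so every subfield of $M$ is totally real or CM. By Artin's induction theorem, $\theta_O=\sum r_K\rho_K$ with $r_K\in\mathbf Q$ and $K\subset M$.

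Apply the operator $f(g)\mapsto\frac12(f(g)-f(cg))$ to this equation. The operator fixes $\theta_O$. It sends $\rho_K$ to $0$ if $K$ is totally real, and to $\theta_K$ if $K$ is CM, by (3). So $\theta_O\in X$, and the displayed sum equals $E(\theta_O)$. The $\theta_O$ are linearly independent, so at most two of them lie in $X_{\mathbf Q}$.

In the second statement, $\theta_K$ is the sum of the odd characters of conductor $q$. These sums are also linearly independent. ●

The first assertion of the next corollary has no exceptions.

**Corollary 9.** *If CM fields $K$ and $K'$ of the same degree satisfy $\gamma_K-\gamma_{K^+}=\gamma_{K'}-\gamma_{K'^+}$, then $L(s,\chi_K)=L(s,\chi_{K'})$, and the two fields have the same normal closure.*

*Moreover, $L'(1,\chi_K)=0$ for only finitely many CM fields $K$. If there is such a field, then $e^\gamma$ is transcendental.*

*Proof.* For the first assertion, Theorem 4 gives $\theta_K=\theta_{K'}$. Now $L(s,\chi_K)$ is the Artin $L$-function of $\theta_K$, and (4) identifies the normal closures.

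If $L'(1,\chi_K)=0$, then $\theta_K\in X_{\{0\}}$, so Lemma 5 gives finiteness. In that case (6) reads $e^{n\gamma}=\Omega(\theta_K)$. The label $\theta_K-n\mathbf 1$ takes the value $-2n$ at $c$, so Lemma 3 shows that $e^{n\gamma}$ is transcendental. ●

For imaginary quadratic fields, the last implication is due to Murty and Murty [11].

**Corollary 10.** *As $K$ runs over the imaginary quadratic fields, the numbers $e^{\gamma_K-2\gamma}$ are algebraically independent. After at most one member is removed, the family consisting of $e^\gamma$ and the numbers $e^{\gamma_K}$ is algebraically independent.*

*Proof.* The number $e^{\gamma_K-2\gamma}=\Omega(\chi_K)^{-1}$ has label $\mathbf 1-\chi_K$, so Lemma 3 gives the first assertion.

Hence any $m$ members of the family that include $e^\gamma$ generate a field of transcendence degree at least $m-1$. If the family is dependent, choose a member $x$ that is algebraic over finitely many others. Removing $x$ from a finite subfamily containing those others and $e^\gamma$ does not change its transcendence degree. What remains is therefore algebraically independent. ●

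We end this section with a conditional strengthening, which is not used elsewhere. Let $P$ be the field generated over $\overline{\mathbf Q}$ by $\pi$ and the CM periods. Consider the following hypothesis.

(H) *If $z_1,\ldots,z_m$ are linearly independent over $\mathbf Q$ modulo $\mathcal L$, and each $e^{z_i}$ is algebraic over $P$, then $z_1,\ldots,z_m$ are algebraically independent.*

This follows from André's generalized period conjecture [1]. A relative Schanuel theorem over fields of periods has been announced by C. D. Long and A.-A. Le Blanc [10], but we have not checked whether it covers (H).

**Proposition 11.** *Assume* (H). *Then, after at most one member is removed, the family consisting of $\gamma$ and the Euler constants of the imaginary quadratic fields is algebraically independent. In particular, either $\gamma$ is transcendental, or all those $\gamma_K$ are.*

*Proof.* By Corollary 10, the numbers $\gamma_K-2\gamma$ are linearly independent modulo $\mathcal L$. By Theorem 1, their exponentials are algebraic over $P$. So (H) makes them algebraically independent, and we conclude as in Corollary 10. ●

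## 5. A FORMULA WITH GAMMA VALUES

**Theorem 12 (Lerch, Chowla–Selberg [3]).** *Let $K$ be imaginary quadratic, with discriminant $-d$, class number $h$ and $w$ roots of unity. Then*

$$\gamma_K=2\gamma-\log\Omega(\chi_K),\qquad \Omega(\chi_K)=\frac1{2\pi}\prod_{a=1}^{d-1}\Gamma\Big(\frac ad\Big)^{w\chi_K(a)/2h}.\tag{9}$$

*Proof.* In (8), substitute Lerch's formula

$$\frac{L'(0,\chi_K)}{L(0,\chi_K)}=-\log d+\frac w{2h}\sum_{a=1}^{d-1}\chi_K(a)\log\Gamma\Big(\frac ad\Big).\quad ●$$

This gives Table 1. It also gives a route to part (*a*) that avoids Faltings heights. Write $\{x\}$ for the fractional part of $x$. Rohrlich's conjecture, deduced from [13] in [7] and [17], contains the following statement.

(R) *Let $x_1,\ldots,x_m\in(0,1)$ be rationals with common denominator $q$, and let $b,m_i\in\mathbf Q$. If $\pi^b\prod\Gamma(x_i)^{m_i}$ is algebraic, then $b+\sum m_i\{ux_i\}=0$ for every integer $u$ prime to $q$.*

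By Dirichlet's class number formula, for $u$ prime to $d$ we have

$$\frac w{2h}\sum_{a=1}^{d-1}\chi_K(a)\Big\{\frac{ua}d\Big\}=-\chi_K(u).$$

Suppose that a finite product $\prod\Omega(\chi_K)^{r_K}$ with $r_K\in\mathbf Q$ is algebraic. Then (9) and (R) give $\sum r_K(\mathbf 1+\chi_K)=0$, so every $r_K$ vanishes. This proves Theorem 4 for the subspace $X'$, which is all that the proof of (*a*) uses.

## APPENDIX. A COUNTING IDENTITY AND PROOF OF LEMMA 2

The following identity is the standard one behind the averaging in (7); compare [5].

**Proposition 13.** *For a CM field $K$ of degree $2n$ and $g\in G$, we have*

$$\frac1{2^n}\sum_\Phi|\Phi\cap g^{-1}\Phi|=\frac{n+\theta_K(g)}2.\tag{10}$$

*Proof.* Fix an embedding $\tau$. The proportion of CM types containing both $\tau$ and $g\tau$ is $1/2$ if $g\tau=\tau$, is $0$ if $g\tau=c\tau$, and is $1/4$ otherwise. In the notation of (3), the three cases occur for $2a$, $2b$ and $2n-2a-2b$ embeddings, respectively. Summing over $\tau$ gives

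$$a+\frac{n-a-b}2=\frac{n+a-b}2.\quad ●$$

**Lemma 2.** *The number $e^{-2H_K}$ has label $\theta_K$.*

*Proof.* Let $A$ be an abelian variety over $\overline{\mathbf Q}$ of type $(K,\Phi)$, and let $\eta$ be a nonzero regular $n$-form on $A$ defined over $\overline{\mathbf Q}$. We claim that

$$\int_{A(\mathbf C)}|\eta\wedge\bar\eta|\quad\text{has label}\quad g\mapsto2\,|\Phi\cap g^{-1}\Phi|.\tag{11}$$

Write $A(\mathbf C)=\mathbf C^\Phi/\Phi(\mathfrak a)$ for a lattice $\mathfrak a\subset K$. Then $\omega_\tau=p_\tau\,dz_\tau$ for $\tau\in\Phi$, where $p_\tau$ is the CM period of $\omega_\tau$ over the rational cycle $1\in K$. The form $\eta$ is an algebraic multiple of $\bigwedge\omega_\tau$, and the covolume of $\Phi(\mathfrak a)$ is algebraic. So the integral in (11) is a nonzero algebraic multiple of $\prod_{\tau\in\Phi}p_\tau\bar p_\tau$.

The number $\bar p_\tau$ is a CM period of the complex conjugate variety, for the type $c\Phi$ and the embedding $c\tau$. Since $gc\tau=cg\tau$, it has the same label as $p_\tau$. The labels of the $p_\tau$ sum to $|\Phi\cap g^{-1}\Phi|$, and (11) follows.

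Now choose, for each $\Phi$, a variety $A_\Phi$ as in the definition of $h(\Phi)$, with a nonzero regular $n$-form $\eta_\Phi$. Take a number field $k$ over which all these varieties, their endomorphisms and their forms are defined, and over which the varieties have good reduction everywhere. By the definition of the Faltings height,

$$e^{-2[k:\mathbf Q]h(\Phi)}=r_\Phi\prod_{\sigma:k\to\mathbf C}(2\pi)^{-n}\int_{A_\Phi^\sigma(\mathbf C)}|\eta_\Phi^\sigma\wedge\overline{\eta_\Phi^\sigma}|,$$

where $r_\Phi$ is a positive rational number coming from the finite places.

Extend each $\sigma$ to an element of $G$. Then $A_\Phi^\sigma$ has type $\sigma\Phi$, and for fixed $\sigma$ the map $\Phi\mapsto\sigma\Phi$ permutes the CM types. Take the product over $\Phi$, and then the root of order $2^n[k:\mathbf Q]$. By (11), the resulting number $e^{-2H_K}$ has label

$$g\mapsto-n+\frac2{2^n}\sum_\Phi|\Phi\cap g^{-1}\Phi|,$$

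which equals $\theta_K$ by (10). ●
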